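\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bf The jump limit of the seed bank diffusion\\[1mm]
from its moment equations}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent When migration to and from the seed bank is slow, the seed bank diffusion converges, on the time-scale of migration, to a Markov process whose active component jumps between $0$ and $1$. Blath, Buzzoni, Gonz\'alez Casanova and Wilke Berenguer proved this by applying a two time-scale lemma to a discretization of the genealogy and transferring the result by duality.

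We give a short direct proof. The moments of degree at most one in the active frequency solve a linear differential equation that does not involve the fast time-scale and is closed up to a multiple of the heterozygosity. The heterozygosity is of the order of the migration rate, so variation of constants yields the limit, with an explicit error bound. The same computation gives the moment dual of the limit and the convergence of the genealogy.
\end{abstract}

\section{Overview and main results}\label{sec:intro}

A seed bank is a reservoir of dormant individuals, which do not reproduce but may become active again. The following model for the frequencies of an allele among the active and the dormant individuals was introduced, together with its genealogy, in \cite{BGKW16}. Throughout, $K>0$ is fixed and $0^0=1$.

\begin{defn}[Seed bank diffusion]\label{defn:diff}
The \emph{seed bank diffusion} with migration rate $c>0$ is the continuous Markov process $(X^c,Y^c)$ on $[0,1]^2$ that solves
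\begin{align*}
\dd X^c(t)&=c\big(Y^c(t)-X^c(t)\big)\,\dd t+\sqrt{X^c(t)(1-X^c(t))}\,\dd B_t,\\
\dd Y^c(t)&=Kc\big(X^c(t)-Y^c(t)\big)\,\dd t,
\end{align*}
where $B$ is a standard Brownian motion.
\end{defn}

\begin{defn}[Block-counting process]\label{defn:block}
The \emph{block-counting process} $(N^c,M^c)$ of the seed bank coalescent is the Markov chain on $\N_0^2$ that jumps from $(n,m)$ to $(n-1,m)$ at rate $\binom n2$, to $(n-1,m+1)$ at rate $cn$, and to $(n+1,m-1)$ at rate $cKm$.
\end{defn}

Very long dormancy corresponds to letting $c\to0$ while speeding up time by $1/c$. This regime was studied in \cite{BBGW19}. Backward in time, active lines then merge at once, which leads to the following chain.

\begin{defn}[Ancient ancestral lines process]\label{defn:lines}
Let $\bar G$ be the $Q$-matrix on $\{0,1\}\times\N_0$ with transitions
\[
(i,j)\to(0,j+1)\ \text{ at rate } i,\qquad (i,j)\to(1,j-1)\ \text{ at rate } Kj.
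\]
The \emph{ancient ancestral lines process} $(\tilde N,\tilde M)$ started in $(n,m)\in\N_0^2$ equals $(n,m)$ at time $0$. At times $t>0$ it agrees with the $\bar G$-chain started in $(n\wedge1,m)$.
\end{defn}

In \cite[Definition 1.3]{BBGW19} the transition matrix of this process is written as $Pe^{tG}$. There $P$ sends $(n,m)$ to $(n\wedge 1,m)$ and the rows of $G$ with $n\le1$ are those of $\bar G$, so the two definitions agree.

Forward in time, the limit can also be written down explicitly: at rate one, a seed is drawn from the bank and its type takes over the active population.

\begin{defn}[Ancient ancestral material process]\label{defn:material}
Let $0<\tau_1<\tau_2<\cdots$ be the points of a Poisson process of rate one, put $\tau_0=0$, and let $U_0,U_1,\ldots$ be uniform on $(0,1)$, all independent. Given $(x,y)\in[0,1]^2$, define $\bar Z=(\bar X,\bar Y)$, with $\bar Y$ continuous and $\bar Y(0)=y$, by
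\[
\bar X(0)=\mathbf 1_{\{U_0\le x\}},\qquad
\bar X(\tau_k)=\mathbf 1_{\{U_k\le\bar Y(\tau_k)\}}\quad(k\ge1),
\]
and by letting $\bar X$ be constant and $\bar Y'=K(\bar X-\bar Y)$ on each interval $[\tau_k,\tau_{k+1})$. The \emph{ancient ancestral material process} $\tilde Z=(\tilde X,\tilde Y)$ is given by $\tilde Z(0)=(x,y)$ and $\tilde Z(t)=\bar Z(t)$ for $t>0$.
\end{defn}

Thus $\bar Z$ is the piecewise deterministic Markov process on $\{0,1\}\times[0,1]$ with generator
\begin{equation}\label{eq:Abar}
\bar Af(x,y)=yf(1,y)+(1-y)f(0,y)-f(x,y)+K(x-y)\,\partial_yf(x,y),
\end{equation}
and $\tilde Z=\bar Z$ whenever $x\in\{0,1\}$. We write $\E_{n,m}$ and $\E^{x,y}$ to indicate the starting points of the chains and of the frequency processes, and we denote the rescaled diffusion by
\[
Z_c(t)=(X_c(t),Y_c(t)):=\big(X^c(t/c),Y^c(t/c)\big).
\]

The next two theorems are due to Blath, Buzzoni, Gonz\'alez Casanova and Wilke Berenguer. The first is \cite[Theorem 1.4]{BBGW19}. The second is their main result \cite[Theorem 1.5]{BBGW19}, stated together with the identification of the limit from \cite[Proposition 3.4]{BBGW19}.

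\begin{thm}\label{thm:chain}
For every starting point in $\N_0^2$, as $c\to0$,
\[
\big(N^c(t/c),M^c(t/c)\big)_{t\ge0}\xrightarrow{\text{f.d.d.}}\big(\tilde N(t),\tilde M(t)\big)_{t\ge0}.
\]
\end{thm}

\begin{thm}\label{thm:diff}
The process $(\tilde X,\tilde Y)$ of Definition \ref{defn:material} is a Markov process on $[0,1]^2$, and for every starting point in $[0,1]^2$, as $c\to0$,
\[
\big(X^c(t/c),Y^c(t/c)\big)_{t\ge0}\xrightarrow{\text{f.d.d.}}\big(\tilde X(t),\tilde Y(t)\big)_{t\ge0}.
\]
The same holds for initial distributions that converge weakly. Among Markov processes on $[0,1]^2$, the limit is characterized in law by the moment duality
\begin{equation}\label{eq:dual}
\E^{x,y}\big[\tilde X(t)^n\tilde Y(t)^m\big]=\E_{n,m}\big[x^{\tilde N(t)}y^{\tilde M(t)}\big]
\end{equation}
for all $t\ge0$, $(x,y)\in[0,1]^2$ and $(n,m)\in\N_0^2$.
\end{thm}

Both theorems follow quickly from one estimate, which we prove in Section \ref{sec:moments}.

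\begin{prop}\label{prop:rate}
The duality \eqref{eq:dual} holds, and for all $c,t>0$, $(x,y)\in[0,1]^2$ and $(n,m)\in\N_0^2$,
\begin{equation}\label{eq:rate}
\begin{split}
0&\le\E^{x,y}\big[\tilde X(t)^n\tilde Y(t)^m\big]-\E^{x,y}\big[X_c(t)^nY_c(t)^m\big]\\
&\le n\big(c+e^{-t/c}\big)+K(n+m)(1+t)\,c.
\end{split}
\end{equation}
\end{prop}

\begin{rem}[Earlier work]
The proof in \cite{BBGW19} discretizes the block-counting process, applies the extension in \cite{BBE13} of M\"ohle's lemma \cite{M98}, and removes the discretization. It then obtains the forward limit from Hausdorff's moment problem and Kolmogorov's extension theorem, and identifies it by a second duality. Passing to the limit in the dual is also how the voter model is derived from the stepping stone model in \cite{DM11}. General theorems for generators with a fast and a slow part go back to Kurtz \cite{K73}. For strong noise, Faure and Rousset \cite{FR23} give one based on compactness in the Meyer--Zheng topology and on martingale problems.

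The ingredients of our argument have precedents. Testing against functions annihilated by the fast generator is standard in this theory, see \cite{K73,FR23}, and \cite{F22} for affine functions on a simplex. The closest in spirit is the work of Benoist et al.\ \cite{BBCCNP21} on quantum trajectories, where a homogenization theorem for the mean is combined with collapse onto finitely many states and with the Markov property. Finally, identity \eqref{eq:key} below, restricted to $x\in\{0,1\}$, is the generator computation behind \cite[Proposition 3.4]{BBGW19}.

What we add is the observation that on the whole square this identity fails only by a bounded multiple of $x(1-x)$, so that it already proves the convergence. No limit theorem for chains or semigroups and no tightness argument is needed. Beyond the definitions above, we use It\^o's formula, the compensation formula for a Poisson process, variation of constants and the Weierstrass approximation theorem.
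\end{rem}

\section{Scaling limits for the moments}\label{sec:moments}

\subsection{Closing the moment equations}

Let
\[
L:=(y-x)\,\partial_x+K(x-y)\,\partial_y
\]
be the migration operator. We will apply the following lemma both to the diffusion and to its limit.

\begin{lemma}\label{lem:closure}
Let $Z=(X,Y)$ be a measurable process in $[0,1]^2$, started in $(x,y)$, such that
\begin{equation}\label{eq:hyp}
\E f(Z(t))=f(x,y)+\int_0^t\E\,Lf(Z(s))\,\dd s,\qquad t\ge0,
\end{equation}
for every monomial $f=x^iy^j$ with $i\in\{0,1\}$. Put $h(t):=\E[X(t)(1-X(t))]$. Then for all $t>0$ and $(n,m)\in\N_0^2$,
\[
0\le\E_{n,m}\big[x^{\tilde N(t)}y^{\tilde M(t)}\big]-\E\big[X(t)^nY(t)^m\big]
\le n\,h(t)+K(n+m)\int_0^th(s)\,\dd s.
\]
\end{lemma}

\begin{proof}
For $i\in\{0,1\}$, writing $x^2=x-x(1-x)$ gives
\begin{equation}\label{eq:key}
L(x^iy^j)=i\big(y^{j+1}-x^iy^j\big)+Kj\big(xy^{j-1}-x^iy^j\big)-Kij\,x(1-x)y^{j-1},
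\end{equation}
where terms with coefficient zero are omitted. The first two terms on the right are $\bar G$ applied to the function $(i,j)\mapsto x^iy^j$. Since the $\bar G$-chain never increases $i+j$, we may restrict $\bar G$ to the finite set of pairs with $i\le1$ and $i+j\le n+m$. Define vectors indexed by this set by
\[
v_{ij}(t):=\E\big[X(t)^iY(t)^j\big],\qquad
r_{ij}(t):=Kij\,\E\big[X(t)(1-X(t))Y(t)^{j-1}\big].
\]
By \eqref{eq:hyp} and \eqref{eq:key}, $v$ is absolutely continuous with $v'=\bar Gv-r$. Hence
\begin{equation}\label{eq:voc}
e^{t\bar G}v(0)-v(t)=\int_0^te^{(t-s)\bar G}\,r(s)\,\dd s.
\end{equation}
The matrix $e^{(t-s)\bar G}$ is stochastic and the entries of $r(s)$ lie in $[0,K(n+m)h(s)]$. The entry $(n\wedge1,m)$ of \eqref{eq:voc} therefore gives
\[
0\le\E_{n,m}\big[x^{\tilde N(t)}y^{\tilde M(t)}\big]-\E\big[X(t)^{n\wedge1}Y(t)^m\big]\le K(n+m)\int_0^th(s)\,\dd s.
\]
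To finish, use $0\le u^{n\wedge1}-u^n\le n\,u(1-u)$ for $u=X(t)\in[0,1]$.
\end{proof}

\subsection{The diffusion and the ancient ancestral material process}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
{\bf Step i)} We first treat the limit. For a polynomial $f$, the chain rule between the times $\tau_k$ and the compensation formula for the jumps give Dynkin's formula
\[
\E f(\bar Z(t))=\E f(\bar Z(0))+\int_0^t\E\,\bar Af(\bar Z(s))\,\dd s.
\]
If $f$ is affine in $x$, then $\E f(\bar Z(0))=f(x,y)$. Moreover, the first three terms of \eqref{eq:Abar} then add up to $f(y,y)-f(x,y)=(y-x)\partial_xf$, so that $\bar Af=Lf$. Thus $\tilde Z$ satisfies \eqref{eq:hyp}. As $\tilde X(t)\in\{0,1\}$ for $t>0$, Lemma \ref{lem:closure} applies with $h=0$ on $(0,\infty)$. This proves \eqref{eq:dual}, the case $t=0$ being trivial.

{\bf Step ii)} We now treat the diffusion. By It\^o's formula, for every polynomial $f$,
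\begin{equation}\label{eq:ito}
\frac{\dd}{\dd t}\,\E f(Z_c(t))=\E\,L_cf(Z_c(t)),\qquad L_c:=L+\frac{x(1-x)}{2c}\,\partial_x^2.
\end{equation}
If $f$ is affine in $x$, then $L_cf=Lf$, so $Z_c$ satisfies \eqref{eq:hyp}. Taking $f=x(1-x)$ instead, we find for $h(t)=\E[X_c(t)(1-X_c(t))]$ that
\[
h'(t)=\E\big[(Y_c(t)-X_c(t))(1-2X_c(t))\big]-\frac{h(t)}c\le1-\frac{h(t)}c.
\]
Hence $h(t)\le c+e^{-t/c}$ and $\int_0^th(s)\,\dd s\le(1+t)c$. Lemma \ref{lem:closure} and \eqref{eq:dual} now give \eqref{eq:rate}.
\end{proof}

\begin{rem}[Uniformity in time]
Although it is not needed below, the factor $1+t$ in \eqref{eq:rate} can be removed. Put $g(s):=K\,\E_{n,m}[\tilde N(s)\tilde M(s)]$ for $s>0$, so that $g\le K(n+m)$. At positive times, $\tilde N+\tilde M$ changes only by dropping by one, at rate $K\tilde N\tilde M$. Hence $\int_0^\infty g(s)\,\dd s\le n+m$. Since $r_{ij}\le Kij\,h$, the entry $(n\wedge1,m)$ of \eqref{eq:voc} is at most
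\[
\int_0^tg(t-s)\big(c+e^{-s/c}\big)\,\dd s\le(1+K)(n+m)\,c.
\]
The difference in \eqref{eq:rate} is therefore at most $(2+K)(n+m)c+ne^{-t/c}$ for all $t>0$.
\end{rem}

\section{Scaling limits for the processes}\label{sec:processes}

It remains to pass from moments to finite-dimensional distributions. The two proofs below are independent of each other.

\subsection{Ancestral lines}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
We have
\begin{align*}
L_c(x^ny^m)={}&\frac1c\binom n2\big(x^{n-1}y^m-x^ny^m\big)+n\big(x^{n-1}y^{m+1}-x^ny^m\big)\\
&+Km\big(x^{n+1}y^{m-1}-x^ny^m\big).
\end{align*}
By \eqref{eq:ito}, the moments of $Z_c$ of total degree at most $d$ thus solve the backward equation of the rescaled block-counting process on the finite set $\{n+m\le d\}$. This recovers the duality of \cite{BGKW16},
\[
\E_{n,m}\big[x^{N^c(t/c)}y^{M^c(t/c)}\big]=\E^{x,y}\big[X_c(t)^nY_c(t)^m\big].
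\]
By Proposition \ref{prop:rate}, the left side converges to $\E_{n,m}[x^{\tilde N(t)}y^{\tilde M(t)}]$ on $[0,1]^2$. These are polynomials of degree at most $n+m$, so their coefficients converge. The coefficients are the transition probabilities, and products of these give the finite-dimensional distributions.
\end{proof}

\subsection{Ancestral material}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
The process $\bar Z$ is Markov, because the marked points $(\tau_k,U_k)$ after a fixed time form a fresh marked Poisson process. The process $\tilde Z$ lies in $\{0,1\}\times[0,1]$ at all positive times and coincides with $\bar Z$ when started there, so it is Markov as well. We have proved \eqref{eq:dual}. This identity determines the transition function, since a law on $[0,1]^2$ is determined by its moments.

Let $T^c_t$ and $T_t$ be the transition operators of $Z_c$ and $\tilde Z$. They are contractions for the supremum norm $\|\cdot\|$. By Proposition \ref{prop:rate} and linearity, for every polynomial $f$ and every $t\ge0$,
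\begin{equation}\label{eq:semigroup}
T_tf\text{ is a polynomial}\qquad\text{and}\qquad\|T^c_tf-T_tf\|\to0\ \text{ as }c\to0.
\end{equation}
For times $0\le t_1<\cdots<t_k$ and polynomials $f_1,\ldots,f_k$ put
\[
F_c(x,y):=\E^{x,y}\prod_{l=1}^kf_l(Z_c(t_l)),\qquad
F(x,y):=\E^{x,y}\prod_{l=1}^kf_l(\tilde Z(t_l)).
\]
We show by induction on $k$ that $F$ is a polynomial and $\|F_c-F\|\to0$. The case $k=1$ is \eqref{eq:semigroup}. For $k\ge2$, the Markov property gives $F_c=T^c_{t_1}(f_1H_c)$ and $F=T_{t_1}(f_1H)$, where $H_c$ and $H$ are formed in the same way from $f_2,\ldots,f_k$ and the times $t_l-t_1$. By the induction hypothesis and \eqref{eq:semigroup}, $F$ is a polynomial and
\[
\|F_c-F\|\le\|f_1\|\,\|H_c-H\|+\big\|(T^c_{t_1}-T_{t_1})(f_1H)\big\|\to0.
\]
Consequently $\int F_c\,\dd\mu_c\to\int F\,\dd\mu$ whenever the initial distributions $\mu_c$ converge weakly to $\mu$. So all mixed moments of $(Z_c(t_1),\ldots,Z_c(t_k))$ converge to those of $(\tilde Z(t_1),\ldots,\tilde Z(t_k))$. By the Weierstrass theorem on $[0,1]^{2k}$, this is convergence in distribution.
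\end{proof}

\end{document}
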